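\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}
\title{Entanglement cost of port-based teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In port-based teleportation (PBT), the receiver obtains a $d$-dimensional state merely by selecting one of $N$ ports. The known limits on its fidelity $F$ are expressed in terms of $N$. In this paper, we bound $F$ by the shared entanglement $E$, with no restriction on $N$. Every resource state satisfies $E\ge d^2(F\ln d-2)$, so that the entanglement cost at any fixed fidelity is $\Theta(d^2\ln d)$. For pure resource states that are symmetric under permutations of the ports, the optimal infidelity is of order $d^4\ln^2\!d/E^2$, which strengthens the known $d^4/N^2$ law. This symmetry is harmless when ports are counted, but it can waste entanglement: we construct qubit PBT with $1-F=O(N^{-2})$ from only $O(\sqrt{N\ln N})$ ebits, and hence with $1-F=O(\ln^2\!E/E^4)$.
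\end{abstract}

\maketitle

%
\section{Introduction}
\label{sec: Introduction}

Quantum teleportation \cite{Bennett93} sends a qudit ($d$-dimensional system) from Alice to Bob using $\log_2 d$ ebits, provided that Bob applies a unitary correction. Port-based teleportation (PBT) \cite{IH08,IH09} dispenses with the correction. Bob holds $N$ qudits called ports, and Alice's message only names the port to keep. Bob can therefore process the state before the message arrives. This gives a programmable quantum processor \cite{Nielsen97,IH08} and a general protocol for instantaneous non-local quantum computation \cite{Beigi11} (see \cite{May26} for a review).

The dependence of the performance on $N$ is now well understood. Probabilistic PBT has the optimal success probability $N/(N+d^2-1)$ \cite{Garcia13,Studzinski17}. For deterministic PBT, Ishizaka \cite{Ishizaka15} used entanglement monogamy to bound the entanglement fidelity as
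\begin{equation}
1-F\ge\frac{1}{4(d-1)N^2}-O(N^{-3}).
\label{eq: Ishizaka}
\end{equation}
Christandl {\it et al.}\ \cite{Christandl21} raised the right-hand side to $(d^2-1)/(16N^2)$ for $N>d^2/2$. Yoshida {\it et al.}\ \cite{Yoshida24}, building on results for unitary estimation \cite{Yang20,Haah23}, then showed that the optimum is $1-F=\Theta(d^4/N^2)$. The exact coefficient has been found for $d=2$ \cite{IH09} and $d=3$ \cite{Yoshida25}.

All of these bounds count ports, whereas the scarce resource in non-local computation is entanglement. The two are related only by $E\le N\ln d$, where $E$ is the entanglement entropy in nats. A bound on $N$ thus leaves open that many weakly entangled ports could do the job far more cheaply. The bounds for programmable processors \cite{Kubicki19,Yang20} do not close this gap, since they constrain the total dimension of the resource state. Nor do the studies of recycling \cite{Strelchuk13,Raj26}, which concern what remains of a given state after its use. To our knowledge, the amount of entanglement that must be shared for PBT has not been determined.

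In this paper, we bound the fidelity directly by $E$. The notation is fixed in Sec.~\ref{sec: Formulation}. In Sec.~\ref{sec: General}, we derive a monogamy relation which gives
\begin{equation}
F\le\frac{E}{d^2\ln d}+\frac{2}{\ln d}
\label{eq: Main 1}
\end{equation}
for every resource state and every $N$. The entanglement cost at a fixed fidelity is therefore $\Theta(d^2\ln d)$, and the coefficient of $E$ in Eq.~(\ref{eq: Main 1}) is asymptotically optimal. In Sec.~\ref{sec: Symmetric}, we show that a permutation-symmetric pure resource state obeys
\begin{equation}
1-F\ge\frac{\kappa_d}{(E+d\ln d!)^2},
\label{eq: Main 2}
\end{equation}
with an explicit $\kappa_d\sim d^4\ln^2\!d/8$. This contains the $d^4/N^2$ bound as a special case. In Sec.~\ref{sec: Qubit}, we break the permutation symmetry for $d=2$ and achieve
\begin{equation}
1-F=O\!\left(\frac{\ln^2\!E}{E^4}\right),
\label{eq: Main 3}
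\end{equation}
in place of the $E^{-2}$ of the protocol that is optimal for a given $N$. In Sec.~\ref{sec: Rank}, we show that $F\to1$ requires a diverging Schmidt rank, however many ports are used. Section~\ref{sec: Summary} summarizes the results and states what remains open.

%
\section{Formulation of PBT}
\label{sec: Formulation}

Alice and Bob share a state $\Psi$ on $AB$, where $B=B_1\cdots B_N$ consists of $N$ qudits and $A$ has any finite dimension. Unless stated otherwise, $\Psi$ is pure. Subscripts denote reduced states, and we put $\rho=\Psi_B$. The entanglement is $E=S(\Psi_A)=S(\rho)$, where $S$ is the von Neumann entropy with the natural logarithm. The Schmidt rank is $R={\rm rank}\,\rho$, and $E\le\ln R$.

Alice measures $A$ and the input qudit $C$ with a positive operator valued measure (POVM) $\{\Pi_k\}$, and Bob keeps $B_k$ on the outcome $k$. Let $C$ be in the maximally entangled state $\Phi_{DC}$ with a reference qudit $D$. The unnormalized states $\omega_k$ of $DB$ after the measurement satisfy
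\begin{equation}
\omega_k\ge0,\qquad \sum_k\omega_k=\frac{\openone_D}{d}\otimes\rho.
\label{eq: Steering}
\end{equation}
Conversely, since $AC$ purifies $DB$, every such decomposition is produced by some POVM \cite{HJW93}. The probability of the outcome $k$ and its contribution to the entanglement fidelity $F=\sum_kF_k$ are \cite{IH08,Beigi11}
\begin{align}
p_k&=\tr\omega_k=\tr\Pi_k\Big(\Psi_A\otimes\frac{\openone}{d}\Big),
\label{eq: pk}\\
F_k&=\tr\Phi_{DB_k}\omega_k=\frac{1}{d^2}\tr\Pi_k\Psi_{AB_k},
\label{eq: Fk}
\end{align}
where $B_k$ is identified with $C$ in the last expression.

Probabilistic PBT has an extra outcome $k=0$ for failure, and requires $\omega_k=\Phi_{DB_k}\otimes(\hbox{an operator on the other ports})$ for $k\ne0$. Its success probability is $p=1-\tr\omega_0$. Outputting an arbitrary port on failure gives deterministic PBT with $F\ge p$, so that our upper bounds on $F$ apply to $p$ as well.

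We also use the Schur-Weyl decomposition of $B$. Its components are labeled by the Young diagrams $\mu=(\mu_1,\ldots,\mu_d)$ with $N$ boxes. The component $\mu$, with projector $P_\mu$, is the tensor product of irreducible representations of $U(d)$ and of the permutation group, of dimensions $m_\mu$ and $d_\mu$ respectively. With $q_\mu=\tr P_\mu\rho$, every protocol satisfies
\begin{equation}
F\le\frac{1}{d^2}\sum_\alpha\Big(\sum_{\mu=\alpha+\square}\sqrt{q_\mu}\Big)^2.
\label{eq: Young}
\end{equation}
Here $\alpha$ has $N-1$ boxes, $\mu$ is obtained from it by adding a box, and both have at most $d$ rows. This is essentially the bound of \cite{Mozrzymas18,Leditzky22}; a short proof for arbitrary $\rho$ is included in Appendix~\ref{sec: Young}.

We call $\Psi$ {\it symmetric} if it is pure and $\rho$ commutes with all permutations of the ports. It is known that the optimal fidelity for a given $N$ equals the maximum of the right-hand side of Eq.~(\ref{eq: Young}) over probability distributions $q_\mu$, and that a symmetric state attains it \cite{Mozrzymas18,Christandl21}.

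%
\section{Fidelity bound due to entanglement}
\label{sec: General}

We first show the following monogamy relation. Let $\Pi_1,\ldots,\Pi_N$ be any operators with $0\le\Pi_k\le\openone$, not necessarily forming a POVM, and define $p_k$ and $F_k$ by the last expressions in Eqs.~(\ref{eq: pk}) and (\ref{eq: Fk}). Then, for every $\gamma\ge0$,
\begin{equation}
E\ge d^2\sum_{k=1}^N\Big[F_k\ln(1+\gamma)-\frac{2\gamma}{d+1}\,p_k\Big].
\label{eq: Monogamy}
\end{equation}
The proof lets Bob measure his ports one by one and adds up Alice's information on the outcomes, as in the bounds for random access codes \cite{Nayak99} and information causality \cite{Pawlowski09}. Since $N$ is unlimited, no additive error per port can be tolerated. We therefore need an estimate for a single port that is linear in $F_k$ and $p_k$.

Consider any state $\Omega$ of $A$ and one qudit $X$, and an operator $0\le\Pi\le\openone$ on $AX$. Measure $X$ in an orthonormal basis, with outcome $Z$, and let $\Delta$ be the dephasing of $X$ in that basis. The mutual information is the relative entropy
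\begin{equation}
I(A:Z)=S\big(\Delta(\Omega)\,\big\|\,\Omega_A\otimes\Delta(\Omega_X)\big).
\end{equation}
For any states $\sigma$, $\tau$ and any operator $W>0$,
\begin{equation}
S(\sigma\|\tau)\ge\tr\sigma\ln W-\tr\tau(W-\openone).
\label{eq: Variational}
\end{equation}
Indeed, measuring in the eigenbasis of $W$ does not increase the relative entropy, and Eq.~(\ref{eq: Variational}) then follows by summing the scalar inequality $a\ln(a/b)\ge a\ln w+a-bw$.

Let us choose $W=\openone+\gamma d\,\Delta(\Pi)$. The operator $\Delta(\Pi)$ is the average of $d$ unitary conjugates of $\Pi$, one of which is $\Pi$ itself. This gives the pinching inequality $d\,\Delta(\Pi)\ge\Pi$ \cite{Hayashi02}. Since the logarithm is operator monotone, and $\ln(1+\gamma x)\ge x\ln(1+\gamma)$ for $0\le x\le1$,
\begin{equation}
\ln W\ge\ln(\openone+\gamma\Pi)\ge\Pi\ln(1+\gamma).
\end{equation}
Moreover $\Delta(\ln W)=\ln W$, and hence $\tr\Delta(\Omega)\ln W=\tr\Omega\ln W$. Equation~(\ref{eq: Variational}) thus yields
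\begin{align}
I(A:Z)\ge{}&\ln(1+\gamma)\tr\Pi\Omega\nonumber\\
&-\gamma d\tr\Pi\big[\Omega_A\otimes\Delta(\Omega_X)\big].
\end{align}
Now draw the basis from the Haar measure, and denote the average by a bar. We have
\begin{equation}
\overline{\Delta(\Omega_X)}=\frac{\openone+\Omega_X}{d+1}\le\frac{2}{d+1}\openone,
\end{equation}
and therefore
\begin{align}
\overline{I(A:Z)}\ge{}&\ln(1+\gamma)\tr\Pi\Omega\nonumber\\
&-\frac{2\gamma d^2}{d+1}\tr\Pi\Big(\Omega_A\otimes\frac{\openone}{d}\Big).
\label{eq: Single port}
\end{align}
Note that the right-hand side is linear in $\Omega$.

Suppose then that each port $B_k$ is measured in an independent random basis, with outcome $Z_k$. For every choice of the bases, the Holevo quantity is at most $S(\Psi_A)$, and the chain rule gives
\begin{equation}
E\ge I(A:Z_1\cdots Z_N)=\sum_{k=1}^NI(A:Z_k|Z_{<k}),
\label{eq: Chain}
\end{equation}
where $Z_{<k}=Z_1\cdots Z_{k-1}$. To the $k$-th term we apply Eq.~(\ref{eq: Single port}), with $\Pi=\Pi_k$ and with $\Omega$ the state of $AB_k$ conditioned on the first $k-1$ bases and outcomes. This state is independent of the $k$-th basis, and its average is $\Psi_{AB_k}$. By the linearity just noted, the average of Eq.~(\ref{eq: Chain}) gives Eq.~(\ref{eq: Monogamy}).

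For a PBT protocol, $\sum_kF_k=F$ and $\sum_kp_k=1$, so that
\begin{equation}
E\ge d^2\Big[F\ln(1+\gamma)-\frac{2\gamma}{d+1}\Big].
\label{eq: Linear bound}
\end{equation}
The choice $\gamma=d-1$ proves Eq.~(\ref{eq: Main 1}). For $F\ge2/(d+1)$, the best choice is $1+\gamma=(d+1)F/2$, and it gives
\begin{equation}
E\ge d^2\Big[F\ln\frac{(d+1)F}{2}-F+\frac{2}{d+1}\Big].
\end{equation}
For a mixed $\Psi$, Eq.~(\ref{eq: Linear bound}) can be applied to each member of a pure-state decomposition and averaged. These bounds thus hold for mixed states too, with $E$ the entanglement of formation.

Let us see how tight they are. Let $E_{\min}(d,F)$ be the infimum of $E$ over all $N$ and all protocols of fidelity at least $F$. Since $N$ maximally entangled pairs achieve a fidelity of at least $N/(N+d^2-1)$ \cite{Beigi11}, we obtain, for fixed $0<F<1$ and $d\to\infty$,
\begin{equation}
F-o(1)\le\frac{E_{\min}(d,F)}{d^2\ln d}\le\frac{F}{1-F}+o(1).
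\label{eq: Cost}
\end{equation}

For $F<1/4$, the lower bound is exact. To see this, take $q_\mu\propto d_\mu^2$ in Eq.~(\ref{eq: Young}), so that $q_\mu\ge d_\mu^2/N!$. When $\alpha$ has fewer than $d$ rows, the branching rule gives $\sum_{\mu=\alpha+\square}d_\mu=Nd_\alpha$. The optimal fidelity is therefore at least $N/d^2$ times the probability that $\alpha$ has fewer than $d$ rows under the Plancherel measure $d_\alpha^2/(N-1)!$. Under this measure, the number of rows divided by $\sqrt N$ tends to $2$ in probability \cite{Vershik77}. Hence $N=\lfloor xd^2\rfloor$ ports with $x<1/4$ achieve the fidelity $x-o(1)$, and
\begin{equation}
\lim_{d\to\infty}\frac{E_{\min}(d,F)}{d^2\ln d}=F\qquad(0<F<1/4).
\end{equation}

In terms of $n=\log_2d$ qubits, Eq.~(\ref{eq: Main 1}) says that PBT needs at least $4^n(nF-3)$ ebits. The PBT step of the protocol in \cite{Beigi11} thus requires exponentially many ebits for every resource state. This does not constrain non-local computation by methods other than PBT.

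%
\section{Symmetric resource states}
\label{sec: Symmetric}

The bounds of the previous section stay finite as $F\to1$. For symmetric $\Psi$, we now derive Eq.~(\ref{eq: Main 2}), which describes this limit. It holds for all $N$ and $d\ge2$ with
\begin{equation}
\kappa_d=\frac{1}{d^2}\bigg(\sum_{j=2}^d\big[(j-1)(\ln j!)^2\big]^{1/3}\bigg)^3.
\end{equation}
In particular, $\kappa_2=(\ln2)^2/4$, and Stirling's formula gives $\kappa_d\sim d^4\ln^2\!d/8$ for large $d$. We compare both $F$ and $E$ with the gaps between the rows of $\mu$,
\begin{equation}
g_j=\mu_j-\mu_{j+1}+1,\qquad G_j=\sum_\mu q_\mu g_j,
\end{equation}
where $\mu_{d+1}=0$.

We begin with the fidelity, regarding Eq.~(\ref{eq: Young}) as a lattice problem with a Dirichlet boundary as in \cite{Christandl21,Yoshida25}. Extend $u(\mu)=\sqrt{q_\mu}$ by zero to $\mathbb Z^d$, and let $e_i$ be the unit vectors. Letting $\alpha$ run over all of $\mathbb Z^d$ can only increase the sum in Eq.~(\ref{eq: Young}), and hence
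\begin{align}
d^2F&\le\sum_{\alpha\in\mathbb Z^d}\Big[\sum_{i=1}^du(\alpha+e_i)\Big]^2=d+2\sum_{i<j}C_{ij},
\label{eq: Hopping}\\
C_{ij}&\equiv\sum_\mu u(\mu)\,u(\mu+e_j-e_i).\nonumber
\end{align}
For $i<j$, each step in the direction $e_j-e_i$ increases $g_j$ by one. On a fixed line in this direction, let $u_n$ be the value of $u$ at $g_j=n$, which vanishes for $n\le0$. Take $v_n=ne^{-\theta n}$ with $\theta\ge0$. Summing $2u_nu_{n+1}\le u_n^2v_{n+1}/v_n+u_{n+1}^2v_n/v_{n+1}$, we have
\begin{align}
\sum_{n\ge1}u_nu_{n+1}&\le\sum_{n\ge1}u_n^2\,\frac{v_{n+1}+v_{n-1}}{2v_n}\nonumber\\
&=\sum_{n\ge1}u_n^2\Big(\cosh\theta-\frac{\sinh\theta}{n}\Big).
\end{align}
Adding all the lines and using the convexity of $1/n$, we find $C_{ij}\le\cosh\theta-G_j^{-1}\sinh\theta$. The infimum over $\theta$ is $(1-G_j^{-2})^{1/2}\le1-G_j^{-2}/2$. Equation~(\ref{eq: Hopping}) then becomes
\begin{equation}
1-F\ge\frac{1}{d^2}\sum_{j=2}^d\frac{j-1}{G_j^2}.
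\label{eq: Gap fidelity}
\end{equation}

We next turn to the entanglement, where the symmetry is used. By Schur's lemma, $\rho=\bigoplus_\mu q_\mu\rho_\mu\otimes\openone/d_\mu$ with some states $\rho_\mu$, and hence $E\ge\sum_\mu q_\mu\ln d_\mu$. Recall that $d_\mu$ counts the standard tableaux of shape $\mu$. Let $n_t$ be the number of boxes whose row $i$ and column $l$ satisfy $i+l-1=t$. Filling these antidiagonals one after another, in any order within each, always produces a standard tableau. Thus $d_\mu\ge\prod_tn_t!$. If $j\le t\le\mu_j$, each of the first $j$ rows meets the $t$-th antidiagonal, so that $n_t\ge j$. Therefore,
\begin{align}
\ln d_\mu&\ge\sum_{j=2}^d\#\{t:n_t\ge j\}\ln j\nonumber\\
&\ge\sum_{j=2}^d(\mu_j-j+1)\ln j.
\end{align}
Substituting $\mu_j-j+1=\sum_{l=j}^dg_l-d$ and averaging over $\mu$, we obtain
\begin{equation}
E+d\ln d!\ge\sum_{j=2}^dG_j\ln j!.
\label{eq: Gap entropy}
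\end{equation}
Finally, H\"older's inequality gives
\begin{equation}
\bigg(\sum_{j=2}^d\frac{j-1}{G_j^2}\bigg)\bigg(\sum_{j=2}^dG_j\ln j!\bigg)^2\ge d^2\kappa_d.
\end{equation}
Together with Eqs.~(\ref{eq: Gap fidelity}) and (\ref{eq: Gap entropy}), this proves Eq.~(\ref{eq: Main 2}).

The optimal protocol with $N$ ports can be taken symmetric, and it has $E\le N\ln d$. Consequently, {\it every} protocol with $N$ ports satisfies
\begin{equation}
1-F\ge\frac{\kappa_d/\ln^2\!d}{(N+d^2)^2}.
\label{eq: Port bound}
\end{equation}
This is the $\Omega(d^4/N^2)$ bound of \cite{Yoshida24} with an explicit constant. Equation~(\ref{eq: Main 2}) is stronger whenever $E<N\ln d$, and it does not degrade as $N\to\infty$. Conversely, the optimal protocol achieves $1-F=O(d^4/N^2)$ \cite{Yang20,Yoshida24}. Taking $N=\lfloor E/\ln d\rfloor$, we conclude that the least infidelity of symmetric states with entanglement at most $E$ is $\Theta(d^4\ln^2\!d/E^2)$ for large $E$.

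%
\section{Entanglement-saving PBT for $d=2$}
\label{sec: Qubit}

One might expect Eq.~(\ref{eq: Main 2}) to hold without the symmetry. We show that this is false for qubits. Namely, there are probabilistic and deterministic protocols with $N$ ports such that
\begin{equation}
1-p=O(N^{-1}),\qquad 1-F=O(N^{-2}),
\label{eq: Qubit error}
\end{equation}
respectively, which are the optimal orders, while
\begin{equation}
E\le\ln R=O(\sqrt{N\ln N}).
\label{eq: Qubit entanglement}
\end{equation}

The starting point is a fact used for recoverable PBT in \cite{Ishizaka15}. When the optimal probabilistic PBT with $M$ qubit ports fails, the ports are left in the symmetric subspace, whose dimension is only $M+1$. We combine many such blocks so that their failure terms almost cancel. In each term of $\rho$, all the blocks but one stay in their symmetric subspaces.

Let $N=MK$, and divide the ports into $K$ blocks of $M$ ports. For a block, let $\vec L=\sum_k\vec\sigma_k/2$ be its spin, where $\vec\sigma_k$ is the vector of Pauli matrices on $B_k$, and let $P_{\rm sym}$ project onto its symmetric subspace of spin $M/2$. For $\vec x\in\mathbb R^3$ with $|\vec x|\le1$, define states of a qubit and of a block by
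\begin{align}
\eta(\vec x)&=\frac{\openone+\vec x\cdot\vec\sigma}{2},\\
\Sigma(\vec x)&=\frac{1}{M+1}\Big(\openone+\frac{2}{M}\,\vec x\cdot\vec L\Big)P_{\rm sym}.
\end{align}
Note that $\nabla\Sigma$ does not depend on $\vec x$, and that
\begin{equation}
\tr\vec L\,\Sigma(\vec x)=\frac{M+2}{6}\,\vec x.
\label{eq: Mean spin}
\end{equation}
We write $\langle\cdot\rangle_{\rm b}$ and $\langle\cdot\rangle_{\rm s}$ for the uniform averages over $\vec x$ in the unit ball and on the unit sphere. The divergence theorem reads $\langle\nabla f\rangle_{\rm b}=3\langle\vec xf\rangle_{\rm s}$.

Within one block, we have
\begin{align}
\sum_{k\in{\rm block}}\frac{\vec\sigma_k}{2}\otimes\langle\eta^{\otimes(M-1)}\rangle_{\rm b}
&=\langle\nabla\eta^{\otimes M}\rangle_{\rm b}\nonumber\\
&=3\langle\vec x\,\eta^{\otimes M}\rangle_{\rm s}\nonumber\\
&=\frac{3M}{M+2}\nabla\Sigma.
\label{eq: First level}
\end{align}
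For the last equality, note that $\eta$ is pure on the sphere, so that $\langle\vec x\,\eta^{\otimes M}\rangle_{\rm s}$ is a vector operator supported on the symmetric subspace. By the Wigner-Eckart theorem, it is proportional to $\vec LP_{\rm sym}$, and hence to $\nabla\Sigma$. To fix the constant, multiply the $z$-components by $L_z$ and take the trace. The left-hand side gives $M/2$, while $\nabla\Sigma$ gives $(M+2)/6$.

Now define, for each port $k$, a state of the other $N-1$ ports by
\begin{equation}
\tau_k=\langle\eta^{\otimes(M-1)}\rangle_{\rm b}\otimes\langle\Sigma^{\otimes(K-1)}\rangle_{\rm b}.
\end{equation}
The first factor is on the rest of the block containing $k$, and the second is on the other blocks. Summing Eq.~(\ref{eq: First level}) over the blocks and using the divergence theorem once more, we have
\begin{align}
\sum_{k=1}^N\frac{\vec\sigma_k}{2}\otimes\tau_k
&=\frac{3M}{M+2}\langle\nabla\Sigma^{\otimes K}\rangle_{\rm b}\nonumber\\
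&=c\,\langle\vec x\,\Sigma^{\otimes K}\rangle_{\rm s},
\label{eq: Second level}
\end{align}
where $c=9M/(M+2)<9$.

By a unitary transformation on the reference, we may take $\Phi$ to be the singlet, $\Phi_{DB_k}=(\openone-\vec\sigma_D\cdot\vec\sigma_k)/4$. Let us put
\begin{align}
\omega_k&=\frac{1}{N+c}\,\Phi_{DB_k}\otimes\tau_k\qquad(k=1,\ldots,N),\nonumber\\
\omega_0&=\frac{c}{N+c}\,\langle\eta_D\otimes\Sigma^{\otimes K}\rangle_{\rm s}.
\label{eq: Branches}
\end{align}
These operators are positive semidefinite. In their sum, the terms containing $\vec\sigma_D$ cancel by Eq.~(\ref{eq: Second level}). Hence Eq.~(\ref{eq: Steering}) holds with the normalized state
\begin{equation}
\rho=\frac{1}{N+c}\bigg[\sum_{k=1}^N\frac{\openone_{B_k}}{2}\otimes\tau_k+c\,\langle\Sigma^{\otimes K}\rangle_{\rm s}\bigg].
\label{eq: Resource}
\end{equation}
A purification $|\Psi\rangle$ of $\rho$ therefore allows probabilistic PBT with
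\begin{equation}
p=\frac{N}{N+c}>\frac{N}{N+9}.
\label{eq: Success}
\end{equation}
For $M=1$, this is the optimal value $N/(N+3)$ \cite{IH09}, and for any $M$ the failure probability is within a factor of three of the optimum. On the other hand, $\rho$ is supported on the sum of $K$ subspaces, in each of which one block is arbitrary and the others are symmetric. Thus,
\begin{equation}
R\le K\,2^M(M+1)^{K-1}.
\label{eq: Rank}
\end{equation}

To obtain deterministic PBT, we taper the distribution of the total spin, as is done in the optimal protocol of \cite{IH09} (see \cite{Franson02} for a similar device). Let $J$ be the total spin quantum number of all the ports, regarded as an operator, and let
\begin{equation}
H=\max\{0,\,1-12J/N\}.
\label{eq: Filter}
\end{equation}
The new resource state is $H|\Psi\rangle$ after normalization. Since $H$ acts only on $B$, Eq.~(\ref{eq: Rank}) still holds. Alice performs the same measurement as above, and Bob keeps $B_1$ on the outcome $0$. It is shown in Appendix~\ref{sec: Filter} that, for $M\ge2$ and $K\ge1000$,
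\begin{equation}
1-F\le4100\Big(\frac{36}{N^2}+\frac{9}{N}e^{-K/72}\Big).
\label{eq: Filtered fidelity}
\end{equation}
We have made no attempt to optimize the constants.

For a given large $N$, choose $M=\lceil\sqrt{N\ln N}\rceil$ and $K=\lfloor N/M\rfloor$, and leave the remaining $o(N)$ ports unused in a pure state. Equations~(\ref{eq: Success}), (\ref{eq: Rank}) and (\ref{eq: Filtered fidelity}) then give Eqs.~(\ref{eq: Qubit error}) and (\ref{eq: Qubit entanglement}). An entanglement budget $E$ thus supports $N=\Omega(E^2/\ln E)$ ports, which proves Eq.~(\ref{eq: Main 3}) as well as $1-p=O(\ln E/E^2)$. Equivalently, the infidelity $\epsilon$ is reached with $O(\epsilon^{-1/4}\sqrt{\ln(1/\epsilon)})$ ebits, whereas every symmetric state needs $\Omega(\epsilon^{-1/2})$.

%
\section{Bound on Schmidt rank}
\label{sec: Rank}

It is natural to ask whether such a saving can go so far that $F\to1$ at a fixed Schmidt rank. Bounds such as Eq.~(\ref{eq: Ishizaka}) do not exclude this, because $N$ may diverge. Here we exclude it by showing that only $O(R\ln R)$ ports can be useful.

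Call the port $k$ good if $p_k>0$ and $F_k\ge5p_k/6$, and let $N'$ be the number of good ports. We may assume $\dim A=R$ and write $|\Psi\rangle=T_A|\Psi'\rangle$, where $\Psi'_A=\openone/R$. We apply Eq.~(\ref{eq: Monogamy}) to $\Psi'$, with
\begin{equation}
\Pi'_k=T^\dagger\Pi_kT/\|T^\dagger\Pi_kT\|
\end{equation}
for the good ports and $\Pi'_k=0$ for the others. For a good port, $F'_k/p'_k=F_k/p_k$ and $p'_k=\tr\Pi'_k/(Rd)\ge1/(Rd)$. With $\gamma=1/4$ and $2/(d+1)\le2/3$, we have
\begin{equation}
\ln R\ge\frac{N'd}{R}\Big(\frac56\ln\frac54-\frac16\Big)\ge\frac{N'd}{52R}.
\end{equation}

A port that is not good has $p_k\le6(p_k-F_k)$. If $N'=0$, this gives $1-F\ge1/6$. Otherwise, we redirect all such outcomes to a good port, and obtain a protocol with $N'$ ports and infidelity at most $6(1-F)$. Equation~(\ref{eq: Port bound}) applies to this protocol, and in either case
\begin{equation}
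1-F\ge\frac{\kappa_d/\ln^2\!d}{6\,(52d^{-1}R\ln R+d^2)^2}.
\end{equation}
For fixed $d$, the infidelity $\epsilon$ therefore requires $\ln R\ge[\frac12-o(1)]\ln(1/\epsilon)$, with no assumption on $N$ or on symmetry.

%
\section{Summary}
\label{sec: Summary}

We have bounded the fidelity of PBT by the shared entanglement instead of the number of ports. From a monogamy relation valid for any resource state, we found that the entanglement cost at a fixed fidelity is $\Theta(d^2\ln d)$, and that it is asymptotically $Fd^2\ln d$ for $F<1/4$. Spreading a small amount of entanglement over many ports thus cannot remove the exponential cost of teleporting many qubits.

For symmetric pure states, we showed that the optimal infidelity is of order $d^4\ln^2\!d/E^2$. For qubits, we then constructed states without this symmetry whose infidelity is $O(\ln^2\!E/E^4)$, while the number of ports stays within a constant factor of the minimum. The inverse square law of Eq.~(\ref{eq: Ishizaka}) therefore carries over from ports to entanglement under the symmetry, but not in general.

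We have not determined the cost of arbitrary states as the infidelity $\epsilon$ tends to zero. The least $\ln R$ is at least of order $\ln(1/\epsilon)$. It is at most of order $\epsilon^{-1/4}\sqrt{\ln(1/\epsilon)}$ for $d=2$, and $\epsilon^{-1/2}$ for fixed $d\ge3$. Our construction uses the fact that the boundary of the Bloch ball consists of pure states, which has no analogue for $d\ge3$. Whether Eq.~(\ref{eq: Main 2}) holds there without the symmetry, up to a constant factor, is an open question.

%
\appendix
%
\section{Derivation of Eq.~(\ref{eq: Young})}
\label{sec: Young}

Let $Q_\alpha$ be the isotypic projectors of the representation $U^*_D\otimes U^{\otimes N}_B$. They commute with every $P_\mu$ and with $\Phi_k\equiv\Phi_{DB_k}$. Since $\Phi$ is invariant under $U^*\otimes U$, we have $\Phi_kQ_\alpha=\Phi_k\otimes P'_\alpha$, where $P'_\alpha$ is the Schur-Weyl projector on the ports other than $B_k$. These operators sum to $\Phi_k$ as $\alpha$ runs over the diagrams with $N-1$ boxes. Hence $F=\sum_\alpha F^{(\alpha)}$, where
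\begin{equation}
F^{(\alpha)}=\sum_k\|\Phi_kQ_\alpha\omega_k^{1/2}\|_2^2
\end{equation}
and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

By the Pieri rule, $Q_\alpha=\sum_{\mu=\alpha+\square}Q_\alpha P_\mu$. For such $\mu$, Schur's lemma and a comparison of traces give (see also \cite{Leditzky22})
\begin{equation}
\tr_DQ_\alpha P_\mu=\frac{m_\alpha}{m_\mu}P_\mu,\qquad
P'_\alpha\tr_{B_k}P_\mu=\frac{m_\mu}{m_\alpha}P'_\alpha.
\end{equation}
The first relation and Eq.~(\ref{eq: Steering}) imply
\begin{equation}
\sum_k\|Q_\alpha P_\mu\omega_k^{1/2}\|_2^2=\frac{m_\alpha q_\mu}{d\,m_\mu}.
\end{equation}
The second relation and $\Phi_kP_\mu\Phi_k=\Phi_k\otimes\tr_{B_k}P_\mu/d$ imply $\|\Phi_kQ_\alpha P_\mu\|^2=m_\mu/(d\,m_\alpha)$ for the operator norm. By the triangle inequality,
\begin{align}
\sqrt{F^{(\alpha)}}&\le\sum_{\mu=\alpha+\square}\Big(\sum_k\|\Phi_kQ_\alpha P_\mu\omega_k^{1/2}\|_2^2\Big)^{1/2}\nonumber\\
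&\le\frac1d\sum_{\mu=\alpha+\square}\sqrt{q_\mu}.
\end{align}
Squaring and summing over $\alpha$ gives Eq.~(\ref{eq: Young}).

%
\section{Derivation of Eq.~(\ref{eq: Filtered fidelity})}
\label{sec: Filter}

The operator $H$ of Eq.~(\ref{eq: Filter}) commutes with Alice's measurement. The states after the measurement are thus $H\omega_kH/\nu$, with $\omega_k$ of Eq.~(\ref{eq: Branches}) and $\nu=\tr H^2\rho$. Counting the outcome $0$ entirely as an error, we have
\begin{equation}
\nu(1-F)\le\sum_{k=1}^N\tr(\openone-\Phi_k)H\omega_kH+\tr H^2\omega_0,
\label{eq: Two terms}
\end{equation}
where $\Phi_k=\Phi_{DB_k}$. We estimate the two terms and $\nu$ in turn.

Let $J_k$ be the total spin quantum number of the ports other than $B_k$, and define $H_k$ by Eq.~(\ref{eq: Filter}) with $J_k$ in place of $J$. Since $J$ and $J_k$ commute and differ by $\pm1/2$, we have $\|H-H_k\|\le6/N$. Since $H_k$ commutes with $\Phi_k$,
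\begin{equation}
\|(\openone-\Phi_k)H\Phi_k\|=\|(\openone-\Phi_k)(H-H_k)\Phi_k\|\le\frac6N.
\end{equation}
As $\omega_k=\Phi_k\omega_k\Phi_k$ and $\sum_k\tr\omega_k\le1$, the sum in Eq.~(\ref{eq: Two terms}) is at most $36/N^2$.

Next, let $\vec J$ be the total spin operator and $\vec x$ a unit vector. The operators $\vec x\cdot\vec J$ and $J$ commute, and $\vec x\cdot\vec J\le J$. Hence $H^2$ is bounded by the projector onto $\vec x\cdot\vec J<N/12$. In the state $\Sigma(\vec x)^{\otimes K}$, the observable $\vec x\cdot\vec J$ is a sum of $K$ independent variables in $[-M/2,M/2]$, and its mean exceeds $N/6$ by Eq.~(\ref{eq: Mean spin}). Hoeffding's inequality \cite{Hoeffding63} gives
\begin{equation}
\tr H^2\Sigma(\vec x)^{\otimes K}\le\exp\Big[-\frac{2(N/12)^2}{KM^2}\Big]=e^{-K/72}.
\end{equation}
Therefore $\tr H^2\omega_0\le(9/N)e^{-K/72}$.

Finally, each state $(\openone/2)\otimes\tau_k$ in Eq.~(\ref{eq: Resource}) is an average, over $\vec x$ in the ball, of products of $K$ block states. One factor has zero mean spin. The others are $\Sigma(\vec x)$, whose mean spin has length at most $M|\vec x|/3$ for $M\ge2$. Every block also satisfies $\vec L^2\le\frac M2(\frac M2+1)\le M^2/2$. In such a product state,
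\begin{equation}
\langle J\rangle^2\le\langle\vec J^{\,2}\rangle\le N^2\Big(\frac{1}{2K}+\frac{|\vec x|^2}{9}\Big).
\end{equation}
For $K\ge1000$ and $|\vec x|\le1/10$, this gives $\langle J\rangle\le N/24$, and hence $\langle H^2\rangle\ge\langle H\rangle^2\ge1/4$. The region $|\vec x|\le1/10$ has the weight $10^{-3}$ in the ball. Since $N\ge2000$,
\begin{equation}
\nu\ge\frac{N}{N+9}\cdot\frac{1}{4000}\ge\frac{1}{4100}.
\end{equation}
Substituting the three estimates into Eq.~(\ref{eq: Two terms}), we obtain Eq.~(\ref{eq: Filtered fidelity}).

\begin{thebibliography}{99}

\bibitem{Bennett93}
C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and W. K. Wootters, Phys. Rev. Lett. {\bf 70}, 1895 (1993).

\bibitem{IH08}
S. Ishizaka and T. Hiroshima, Phys. Rev. Lett. {\bf 101}, 240501 (2008).

\bibitem{IH09}
S. Ishizaka and T. Hiroshima, Phys. Rev. A {\bf 79}, 042306 (2009).

\bibitem{Nielsen97}
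M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. {\bf 79}, 321 (1997).

\bibitem{Beigi11}
S. Beigi and R. K\"onig, New J. Phys. {\bf 13}, 093036 (2011).

\bibitem{May26}
A. May, {\it Entanglement cost in non-local quantum computation}, arXiv:2605.02840.

\bibitem{Garcia13}
D. Pital\'ua-Garc\'{\i}a, Phys. Rev. A {\bf 87}, 040303(R) (2013).

\bibitem{Studzinski17}
M. Studzi\'nski, S. Strelchuk, M. Mozrzymas, and M. Horodecki, Sci. Rep. {\bf 7}, 10871 (2017).

\bibitem{Ishizaka15}
S. Ishizaka, {\it Some remarks on port-based teleportation}, arXiv:1506.01555.

\bibitem{Christandl21}
M. Christandl, F. Leditzky, C. Majenz, G. Smith, F. Speelman, and M. Walter, Commun. Math. Phys. {\bf 381}, 379 (2021).

\bibitem{Yoshida24}
S. Yoshida, Y. Koizumi, M. Studzi\'nski, M. T. Quintino, and M. Murao, {\it One-to-one correspondence between deterministic port-based teleportation and unitary estimation}, arXiv:2408.11902.

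\bibitem{Yang20}
Y. Yang, R. Renner, and G. Chiribella, Phys. Rev. Lett. {\bf 125}, 210501 (2020).

\bibitem{Haah23}
J. Haah, R. Kothari, R. O'Donnell, and E. Tang, in {\it Proceedings of the 64th IEEE Symposium on Foundations of Computer Science} (2023).

\bibitem{Yoshida25}
S. Yoshida, H. Yoshida, and M. Murao, {\it Asymptotically optimal unitary estimation in SU(3) by the analysis of graph Laplacian}, arXiv:2509.20608.

\bibitem{Kubicki19}
A. M. Kubicki, C. Palazuelos, and D. P\'erez-Garc\'{\i}a, Phys. Rev. Lett. {\bf 122}, 080505 (2019).

\bibitem{Strelchuk13}
S. Strelchuk, M. Horodecki, and J. Oppenheim, Phys. Rev. Lett. {\bf 110}, 010505 (2013).

\bibitem{Raj26}
C. Raj, M. Studzi\'nski, and S. Strelchuk, {\it Exact state exclusion and entanglement reuse in port-based teleportation}, arXiv:2612.48981.

\bibitem{HJW93}
L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A {\bf 183}, 14 (1993).

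\bibitem{Mozrzymas18}
M. Mozrzymas, M. Studzi\'nski, S. Strelchuk, and M. Horodecki, New J. Phys. {\bf 20}, 053006 (2018).

\bibitem{Leditzky22}
F. Leditzky, Lett. Math. Phys. {\bf 112}, 98 (2022).

\bibitem{Nayak99}
A. Nayak, in {\it Proceedings of the 40th IEEE Symposium on Foundations of Computer Science} (1999).

\bibitem{Pawlowski09}
M. Paw{\l}owski, T. Paterek, D. Kaszlikowski, V. Scarani, A. Winter, and M. \.Zukowski, Nature {\bf 461}, 1101 (2009).

\bibitem{Hayashi02}
M. Hayashi, J. Phys. A {\bf 35}, 10759 (2002).

\bibitem{Vershik77}
A. M. Vershik and S. V. Kerov, Soviet Math. Dokl. {\bf 18}, 527 (1977); B. F. Logan and L. A. Shepp, Adv. Math. {\bf 26}, 206 (1977).

\bibitem{Franson02}
J. D. Franson, M. M. Donegan, M. J. Fitch, B. C. Jacobs, and T. B. Pittman, Phys. Rev. Lett. {\bf 89}, 137901 (2002).

\bibitem{Hoeffding63}
W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).

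\end{thebibliography}

\end{document}
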